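\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\ap}{ap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[The optimal aperture of area-minimizing hypersurfaces]
{The optimal aperture of area-minimizing hypersurfaces in manifolds of non-negative Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how slowly the distance from an area-minimizing boundary can grow in a complete $(n+1)$-manifold of non-negative Ricci curvature. The least linear rate is $\sin\theta_n$, where $\theta_n$ is an angle read off from the catenoid. No assumption on volume growth or on sectional curvature is needed. For manifolds of Euclidean volume growth we also obtain the best constant, $2\sin\theta_n$, in Anderson's diameter growth obstruction. Convex hypersurfaces show that neither constant can be improved.
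\end{abstract}

\maketitle

\section{Introduction}

By the work that culminated in the theorem of J. Simons \cite{Si}, a complete area-minimizing hypersurface in $\R^{n+1}$ is a hyperplane when $n\le6$. Bombieri-De Giorgi-Giusti \cite{BDG} showed that this fails for $n\ge7$. In a curved manifold even the existence of such a hypersurface is in question. Schoen-Yau \cite{SY} proved that there is none in a 3-manifold of positive Ricci curvature. In higher dimensions the answer depends on how widely the manifold opens at infinity.

We recall what is known about this. M. Anderson \cite{An} proved a non-existence theorem for simply connected manifolds of non-negative sectional curvature and small diameter growth, and he later studied non-negative Ricci curvature in \cite{An2}. Today an obstruction of this kind follows from general theory. Kinnunen-Korte-Lorent-Shanmugalingam \cite{KKLS} showed that, in a doubling space with a Poincar\'e inequality, every ball centered on a minimizing boundary contains a ball of comparable radius on either side. See Q. Ding \cite{D} and Mondino-Semola \cite{MS} for minimizers under lower Ricci bounds. The constants in these estimates are not sharp. On the side of existence, G. Lawlor \cite{L} calibrated Euclidean cones inside wedges whose opening he called the vanishing angle, and F. Morgan \cite{Mo} used this method to decide which cones over round spheres contain a minimizing hyperplane. The problem we treat is to find the optimal form of Anderson's obstruction.

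Let $N$ be a complete connected non-compact manifold of dimension $n+1\ge4$ with non-negative Ricci curvature, and let $M\ne\emptyset$ be an area-minimizing boundary in $N$. Let $\rho$ be the distance from a point $p$ and $d$ the distance from $M$. The \emph{aperture} of $M$ and the \emph{diameter growth} of $N$ are
$$\ap(M)=\limsup_{x\to\infty}\frac{d(x)}{\rho(x)},\qquad
\delta(N)=\limsup_{r\to\infty}\frac{\diam\partial B_r(p)}{r},$$
where diameters are measured with the distance of $N$. Define $\theta_n\in(0,\pi/2)$ by
\begin{equation}\label{theta}
\tan\theta_n=\int_1^\infty\frac{\cos\theta_n}{\sqrt{s^{2n-2}-\cos^2\theta_n}}\,ds .
\end{equation}
To see this angle, take a catenoid in $\R^{n+1}$ and put the origin where its axis meets an asymptotic hyperplane. The points of the catenoid nearest to the origin then have elevation $\theta_n$. It is also Lawlor's vanishing angle for a hyperplane. One has $\theta_3\approx39.8^\circ$ and $n\theta_n\to\pi/2$.

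Our main result, Theorem \ref{main}, is that
$$\ap(M)\ge\sin\theta_n$$
for every such $N$ and $M$. If $N$ has Euclidean volume growth, we prove in Theorem \ref{diam} that
$$\delta(N)\ge2\sin\theta_n .$$
By Theorem \ref{examples} both constants are optimal, even among metrics of non-negative sectional curvature on $\R^{n+1}$ which are conical outside a compact set. Thus the angle that Lawlor found to be sufficient is also necessary. For arbitrary volume growth the aperture bound is still sharp, but for the diameter we obtain only $\delta(N)\ge\sin\theta_n$. We do not know whether the factor two can be recovered in that generality.

The difficulty in Theorem \ref{main} is that $N$ may collapse at infinity, and neither $N$ nor $M$ need look like a cone at any large scale. In particular, the angle between $\nabla d$ and $\nabla\rho$ is unknown. We work on $N$ itself with test functions of the two variables $d$ and $\rho$. Combining Laplacian comparison for several distance functions goes back to Abresch-Gromoll \cite{AG}. Here we use that the length of the gradient of such a test function is concave in $\langle\nabla d,\nabla\rho\rangle$. We replace it by its tangent line at the Euclidean value, and cancel the linear term exactly by means of the comparison inequalities for $d$ and for $\rho$. The cancellation has a cost when the volume grows more slowly than in Euclidean space. We absorb it by using catenoids of a real dimension adapted to the volume growth.

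\section{Preliminaries}

Throughout, $N$ is as in the introduction and $n\ge3$. A set of locally finite perimeter is \emph{minimizing} if no compactly supported change lowers its perimeter. An \emph{area-minimizing boundary} $M$ is the support of the perimeter measure of such a set, and is always assumed non-empty. It is a smooth minimal hypersurface outside a closed set of dimension at most $n-7$. Its complement is the union of two disjoint open sets $E_+$ and $E_-$, which represent the set and its complement; see \cite{S}. If $N$ is simply connected, every area-minimizing integral $n$-current without boundary is a sum of such boundaries.

\begin{lemma}\label{three}
Let $M$ be an area-minimizing boundary in $N$, and let $f\ge0$ be Lipschitz with compact support. Then
\begin{align}
\int_Mf&\le\int_{E_\pm}|\nabla f|,\label{I1}\\
-\int_Mf&\le\int_{E_\pm}\langle\nabla f,\nabla d\rangle,\label{I2}\\
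0&\le\int_N\Big(\langle\nabla f,\nabla\rho\rangle+\frac n\rho f\Big).\label{I3}
\end{align}
Conversely, a smooth boundary satisfying \eqref{I1} on both sides is area-minimizing.
\end{lemma}

\begin{proof}
Comparison of $E_\pm$ with $E_\pm\setminus\{f>t\}$ gives
$$\mathcal H^n(M\cap\{f>t\})\le\mathcal H^n(E_\pm\cap\{f=t\})$$
for almost every $t>0$. The coarea formula yields \eqref{I1}.

Inequality \eqref{I2} is the comparison of Heintze-Karcher \cite{HK}. As Gromov \cite{G} observed, the singular set does not interfere: a nearest point of $M$ to a point of $E_\pm$ has a tangent cone in a half-space and is therefore regular. Up to a null set, $E_\pm$ is thus parametrized by the normal geodesics from the regular part, each followed up to its cut distance $\ell$. The Jacobian $J$ satisfies $J(0)=1$ and $J'\le0$, because $M$ is minimal and $\mathrm{Ric}\ge0$. Along each geodesic,
$$\int_0^\ell f'J=(fJ)(\ell)-f(0)-\int_0^\ell fJ'\ge-f(0),$$
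where $(fJ)(\ell)=0$ if $\ell=\infty$. Now integrate over $M$. Inequality \eqref{I3} is the Laplacian comparison $\Delta\rho\le n/\rho$ in the sense of distributions.

For the converse, \eqref{I1} extends by approximation to non-negative $BV$ functions on $E_\pm$ with bounded support, with the trace on the left. Let $F$ be a compactly supported change of $E_+$. Let $f$ be the characteristic function of the symmetric difference and $f_\pm$ its traces on $M$. In a large ball $B$ the perimeter of $F$ equals
$$\int_{M\cap B}|1-f_+-f_-|+|Df|(E_+)+|Df|(E_-)\ge\mathcal H^n(M\cap B).\qedhere$$
\end{proof}

Next we describe the catenoids. Let $q\ge3$ be real and $0<\theta<\pi/2$. For $s\ge1$ define $\omega(s)\in(0,\pi/2)$ and $z(s)$ by
\begin{equation}\label{profile}
\sin\omega=s^{1-q}\cos\theta,\qquad z(s)=\tan\theta-\int_1^s\tan\omega .
\end{equation}
For integer $q$ this is the profile of a piece of a catenoid in $\R^{q+1}$. The integral
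$$I_q(\theta)=\int_1^\infty\tan\omega\,ds
=\frac1{q-1}\int_0^{\frac\pi2-\theta}\Big(\frac{\cos\theta}{\sin\omega}\Big)^{\frac1{q-1}}d\omega$$
is continuous, and its first expression shows that it decreases in both $q$ and $\theta$. Hence $\tan\theta=I_q(\theta)$ has a unique solution $\theta_q$, which decreases in $q$. For $q=n$ this is \eqref{theta}.

\begin{lemma}\label{angles}
We have
\begin{equation}\label{bounds}
(n-2)\tan\theta_n+\theta_n\le\frac\pi2\le(n-1)\tan\theta_n+\theta_n .
\end{equation}
Moreover $\sin^2\theta_3<3/7$, and
\begin{equation}\label{logcos}
-(2n+3)^2\log\cos\theta_n<16\qquad\text{for }n\ge4 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega_0=\pi/2-\theta$. By concavity of the sine, $1\le\cos\theta/\sin\omega\le\omega_0/\omega$ on $(0,\omega_0]$. So $\omega_0/(n-1)\le I_n(\theta)\le\omega_0/(n-2)$, which proves \eqref{bounds}.

If $\sin^2\theta=3/7$, then $\tan\theta+\theta>1.579>\pi/2$. This gives the bound on $\theta_3$. Similarly $2\tan\frac12+\frac12>1.59$ gives $\theta_4<\frac12$, and $-121\log\cos\frac12<15.9$. For $n\ge5$, \eqref{bounds} gives $\theta_n\le\pi/(2n-2)\le\pi/8$. Hence
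$$-\log\cos\theta_n\le\tfrac12\theta_n\tan\theta_n\le0.53\,\theta_n^2,\qquad(2n+3)\theta_n\le\frac{13\pi}8,$$
and the left side of \eqref{logcos} is less than $14$.
\end{proof}

Suppose that $\theta\le\theta_q$. We write the part of the curve \eqref{profile} with $z>0$ in polar form,
$$(s,z)=r(\phi)(\cos\phi,\sin\phi),\qquad0<\phi\le\theta,$$
and regard $\omega$ as a function of $\phi$. It is increasing, and $\omega(\theta)=\pi/2-\theta$. If $\theta=\theta_q$, then $\omega\to0$ as $\phi\to0$. If $\theta<\theta_q$, the curve crosses the axis $z=0$, so $r$ and $\omega$ are smooth on $[0,\theta]$ and $\omega(0)>0$.

Put $\alpha=\phi+\omega\in(0,\pi/2]$, and let a dot denote $d/d\phi$. The unit tangent $(\cos\omega,-\sin\omega)$ has radial component $\cos\alpha$ and angular component $-\sin\alpha$. Together with the logarithmic derivative of the first equation in \eqref{profile}, this gives
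\begin{equation}\label{ode}
\dot r=-r\cot\alpha,\qquad\dot\omega=(q-1)\frac{\sin\omega}{\sin\alpha\cos\phi}.
\end{equation}

\section{Constructions of area-minimizing hypersurfaces with small aperture}

Our examples are capped cones over a thin tube with closed ends. On the cone we use Lawlor's calibration \cite{L}. Rounding off the vertex changes the divergence of the calibration with a favorable sign, as in the barrier construction of Ding-Jost-Xin \cite{DJX} for capped spherical cones. The result is a sub-calibration in the sense of De Philippis-Paolini \cite{DP}.

\begin{theorem}\label{examples}
Let $n\ge3$ and $\theta_n<\theta<\pi/2$. There is a complete manifold $N$ diffeomorphic to $\R^{n+1}$, with non-negative sectional curvature and conical outside a compact set, which contains a totally geodesic area-minimizing boundary $M$ and satisfies
$$\ap(M)\le\sin\theta,\qquad\delta(N)\le2\sin\theta .$$
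\end{theorem}

\begin{proof}
Choose $\tan\theta_n<\tau_1<\tau_2<\tan\theta$. Let $K\subset\R_z\times\R^n_y$ be a smooth convex body, invariant under $z\mapsto-z$ and under $O(n)$, with
$$\{|z|\le\tau_1,\ |y|\le1\}\subset K\subset\{|z|\le\tau_2,\ |y|\le1\}.$$
Its norm satisfies $|y|\le\|(z,y)\|\le\max\{|z|/\tau_1,|y|\}$. For small $\epsilon>0$ let $\chi$ be a smooth convex function with $\chi(t)=1$ for $t\le1-\epsilon$ and $\chi(t)=t$ for $t\ge1+\epsilon$. Set
$$N=\big\{\big(\chi(\|(z,y)\|),\,z,\,\epsilon y\big)\big\}\subset\R^{n+2},\qquad M=N\cap\{z=0\}.$$
Then $N$ is the entire graph of a smooth convex function, so it is complete and has non-negative sectional curvature. The hypersurface $M$ is the fixed set of a reflection.

Outside a compact set, $N$ is the cone over an $O(n)$-invariant sphere $Y$, and $M$ is the cone over its equator. A meridian of $Y$ from the equator to a pole has length $\theta'\le\arctan\tau_2+O(\epsilon)$, since $z$ is monotone along the corresponding profile of $K$. Any two points of $Y$ can be joined through one of the poles by a path of length at most $2\theta'$. For small $\epsilon$ we have $\theta'<\theta$, and the bounds on $\ap(M)$ and $\delta(N)$ follow.

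It remains to show that $M$ is minimizing. Its metric is $d\sigma^2+h(\sigma)^2g_{\mathbb S^{n-1}}$, where $h=\epsilon|y|$ and
$$h'=\frac{\epsilon}{\sqrt{\epsilon^2+\chi'(|y|)^2}}\ge\kappa:=\frac\epsilon{\sqrt{1+\epsilon^2}},$$
with equality for $|y|\ge1+\epsilon$. Let $s=\sigma+\sigma_0$, where $\sigma_0>0$ is chosen so that $h=\kappa s$ for $|y|\ge1+\epsilon$. Then $h\le\kappa s$ everywhere, and so
\begin{equation}\label{laps}
\Delta_Ms=(n-1)\frac{h'}h\ge\frac{n-1}s\qquad\text{for }\sigma>0 .
\end{equation}

Where $|z|\le\tau_1\max\{|y|,1-\epsilon\}$ we have $\chi(\|(z,y)\|)=\chi(|y|)$, so this part of $N$ is isometric to a subset of $M\times\R_z$. Since $s\le\sqrt{1+\epsilon^2}\max\{|y|,1+\epsilon\}$, for small $\epsilon$ it contains
$$W=\{0<z\le s\tan\theta_n\}.$$
Let $\omega(\phi)$ be the function of Section 2 with parameters $n$ and $\theta_n$. On $W\setminus\{\sigma=0\}$ put
$$\phi=\arctan(z/s),\qquad X=\sin\omega(\phi)\,\nabla s+\cos\omega(\phi)\,\partial_z .$$
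This is a unit vector field. By \eqref{ode} and \eqref{laps},
$$\Div X=-\frac{\dot\omega\sin\alpha\cos\phi}{s}+\sin\omega\,\Delta_Ms
=\sin\omega\Big(\Delta_Ms-\frac{n-1}s\Big)\ge0 .$$
The field $X$ is tangent to $\{\phi=\theta_n\}$ and tends to $\partial_z$ as $\phi\to0$.

Let $f\ge0$ be Lipschitz with compact support. We apply the divergence theorem to $fX$ on $W\cap\{\phi>\beta,\ \sigma>\beta\}$ and let $\beta\to0$. This gives
$$\int_Mf\le-\int_W\langle X,\nabla f\rangle\le\int_{\{z>0\}}|\nabla f| .$$
By symmetry the same holds on the other side. Lemma \ref{three} now shows that $M$ is area-minimizing.
\end{proof}

\section{A class of comparison functions}

Fix $0<\theta<\theta_n$ and $0\le m\le n$, and put $t_0=\sin\theta$. For a function $\psi$ on $[0,t_0]$ and $t=d/\rho$ we have
\begin{equation}\label{grad}
\rho^{m+1}\nabla\big(\rho^{-m}\psi(t)\big)=\psi'\,\nabla d-(m\psi+t\psi')\,\nabla\rho .
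\end{equation}
We shall insert $\rho^{-m}\psi(t)$, $\rho^{-m}a(t)$ and $\rho^{-m}b(t)$ into \eqref{I1}, \eqref{I2} and \eqref{I3}, respectively. With $c=\langle\nabla d,\nabla\rho\rangle$, the sum of the three integrands on the right is $\rho^{-m-1}Q(t,c)$, where
\begin{equation}\label{Q}
\begin{aligned}
Q(t,c)={}&\sqrt{\psi'^2-2c\,\psi'(m\psi+t\psi')+(m\psi+t\psi')^2}\\
&+a'-c(ma+ta')+(c-t)b'+(n-m)b .
\end{aligned}
\end{equation}
For a hyperplane through $p$ in Euclidean space, $c=t$. In general we know only that $|c|\le1$.

\begin{lemma}\label{tangent}
Suppose that $G=\sqrt{(1-t^2)\psi'^2+m^2\psi^2}>0$. Then $Q\le Q_0+(c-t)Q_1$ for $|c|\le1$, where
\begin{align*}
Q_0&=G+(1-t^2)a'-mta+(n-m)b,\\
Q_1&=b'-ma-ta'-\frac{\psi'}G(m\psi+t\psi').
\end{align*}
\end{lemma}

\begin{proof}
The radicand in \eqref{Q} equals $G^2-2(c-t)\psi'(m\psi+t\psi')$. Apply $\sqrt{G^2+u}\le G+u/(2G)$ and collect terms.
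\end{proof}

\begin{proposition}\label{functions}
There are smooth functions $\psi,a,b\ge0$ on $[0,t_0]$ with $a(0)\le\psi(0)$ and $Q<0$ on $[0,t_0]\times[-1,1]$.
\end{proposition}

\begin{proof}
Let $L=(n+1)/(1-t_0)$, so that $L(1-ct)\pm cm\ge1$. Adding $\epsilon e^{-Lt}$ to $a$ changes $Q$ by
$$-\epsilon e^{-Lt}\big(L(1-ct)+cm\big)<0 .$$
It therefore suffices to achieve $Q\le0$ together with $a(0)<\psi(0)$.

\smallskip
\emph{Case 1: $m<2$.} Put $\epsilon=e^{-L}/4$, and for $0<\beta\le1/2$ take
$$\psi=(t+\beta)^{-m},\qquad a=(1+\beta^2)\psi-\epsilon e^{Lt},\qquad b=0 .$$
Since $\psi\ge1/4$, we have $a\ge0$. Also $a(0)-\psi(0)=\beta^{2-m}-\epsilon$ is negative for small $\beta$. With $g=-\psi'\ge0$ we have $m\psi+t\psi'=\beta g$. The exponential term contributes negatively to $Q$, so
$$Q\le g\Big(\sqrt{1+2c\beta+\beta^2}-(1+\beta^2)(1+c\beta)\Big)\le-g\beta^2\Big(\frac12+c\beta\Big)\le0 .$$

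\smallskip
From now on $m\ge2$. Set
$$q=\min\{m+1,n\}\in[3,n],\qquad\gamma=n+1-q,$$
so that $n-m=\gamma(q-m)$. Since $\theta<\theta_n\le\theta_q$, the functions $r,\omega,\alpha$ of Section 2 with parameters $q$ and $\theta$ are smooth on $[0,\theta]$. With $t=\sin\phi$ define
$$\psi=r^m,\qquad k=\frac{\cos\alpha}{\cos\phi},\qquad
v=\frac{\sin\omega}{\cos\phi}=\sin\alpha-tk .$$
Then $k\ge0$, $k(t_0)=0$ and $k(0)=\cos\omega(0)<1$. From \eqref{ode} we get
\begin{equation}\label{ids}
G=\frac{m\psi}{\sin\alpha},\qquad\psi'=-kG,\qquad
(1-t^2)k'=-(1+\dot\omega)\sin\alpha+tk=-qv .
\end{equation}
In particular $\psi$ and $k$ are decreasing. Put
$$F=\psi v,\qquad a_0=k\psi,\qquad
b_0(t)=-\int_t^{t_0}\tau\,\psi(\tau)k'(\tau)\,d\tau=\int_t^{t_0}\frac{q\tau F(\tau)}{1-\tau^2}\,d\tau .$$
Then $0\le b_0\le a_0$ and $a_0(0)<\psi(0)$. For the triple $(\psi,a_0,b_0)$, the identities \eqref{ids} give
\begin{equation}\label{Q01}
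\begin{aligned}
Q_1&=b_0'-t\psi k'=0,\\
Q_0&=G\sin^2\alpha-qF-mtk\psi+(n-m)b_0=(q-m)(\gamma b_0-F).
\end{aligned}
\end{equation}
By \eqref{profile}, $F\cos^q\phi=r^{m+1-q}\cos\theta$. This is non-increasing in $\phi$, because $r$ decreases and $q\le m+1$. Inserting this in the last formula for $b_0$ yields
\begin{equation}\label{b0}
b_0\le\Big(\frac{\cos^q\phi}{\cos^q\theta}-1\Big)F .
\end{equation}

\smallskip
\emph{Case 2: $m\ge2$ and $n\ge4$.} Take $a=a_0$ and $b=b_0$. Since
$$q\Big(\gamma+\frac12\Big)=q\Big(n+\frac32-q\Big)\le\frac{(2n+3)^2}{16},$$
inequality \eqref{logcos} implies
$$-q\log\cos\theta\le\frac1{\gamma+\frac12}\le\log\Big(1+\frac1\gamma\Big).$$
By \eqref{b0} we obtain $\gamma b_0\le F$. Now \eqref{Q01} and Lemma \ref{tangent} give $Q\le0$.

\smallskip
\emph{Case 3: $m\ge2$ and $n=3$.} Here $q=3$ and $\gamma=1$. The estimate \eqref{b0} is not quite sufficient near $t=0$, so we add a correction:
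$$U=\frac{3-m}2\,t\,b_0,\qquad a=a_0-U,\qquad b=b_0-tU+(m-1)\int_t^{t_0}U .$$
As $0\le U\le b_0/2$ and $U(0)=0$, we have $a,b\ge0$ and $a(0)<\psi(0)$. Since $(b-b_0)'=-mU-tU'$, we still have $Q_1=0$. We use
$$(1-t^2)b_0'=-3tF,\qquad\int_t^{t_0}\tau\,b_0(\tau)\,d\tau\le\frac{t_0^2-t^2}2\,b_0(t)$$
to compute
\begin{equation}\label{Q3}
Q_0\le(3-m)\Big(Pb_0-\big(1-\tfrac32t^2\big)F\Big),
\end{equation}
where
$$P=\frac12+(m-1)t^2+\frac{(3-m)(m-1)}4(t_0^2-t^2).$$

By Lemma \ref{angles}, $t_0^2<3/7$. Put $w=(3-7t^2)/4\in[0,3/4]$. Then
$$P\le\frac12+2t^2+\frac14\Big(\frac37-t^2\Big)=\frac{19-14w}{14},\qquad
1-\frac32t^2=\frac{5+12w}{14},$$
and \eqref{b0} gives
$$\frac{b_0}F\le(1+w)^{3/2}-1\le\frac32w+\frac38w^2\le\frac95w .$$
So the right side of \eqref{Q3} is non-positive provided that $9w(19-14w)\le5(5+12w)$, that is,
$$126w^2-111w+25\ge0 .$$
This holds for all $w$, as $111^2=12321<12600$. Lemma \ref{tangent} again gives $Q\le0$.
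\end{proof}

\section{Non-existence of area-minimizing hypersurfaces with small aperture}

We first turn Proposition \ref{functions} into an inequality for radial functions. Let $M$ be an area-minimizing boundary in $N$, and let $\theta$, $t_0$ and $m$ be as in Section 4.

\begin{lemma}\label{radial}
There is a constant $C=C(n,m,\theta)$ with the following property. Let $\eta\ge0$ be Lipschitz with compact support in $(R_1,R_2)$, where $0<R_1<R_2\le\infty$.
\begin{enumerate}
\item If $d\le t_0\rho$ on $\{R_1<\rho<R_2\}$, then
\begin{equation}\label{two}
\int_N\eta(\rho)\rho^{-m-1}\le C\int_N|\eta'(\rho)|\rho^{-m}.
\end{equation}
\item If $m=n$ and $d\le t_0\rho$ on $E_+\cap\{R_1<\rho<R_2\}$, then
\begin{equation}\label{one}
\int_{E_+}\eta(\rho)\rho^{-n-1}\le C\int_N|\eta'(\rho)|\rho^{-n}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\psi,a,b$ from Proposition \ref{functions}. By compactness, $Q\le-\lambda$ for some $\lambda>0$. Let $\Lambda=\max(\psi+a+b)$ and
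$$f_1=\eta(\rho)\rho^{-m}\psi(d/\rho),\qquad
f_2=\eta(\rho)\rho^{-m}a(d/\rho),\qquad
f_3=\eta(\rho)\rho^{-m}b(d/\rho).$$
On $M$ we have $f_2\le f_1$. Adding \eqref{I1} for $f_1$ and \eqref{I2} for $f_2$ therefore gives
\begin{equation}\label{side}
0\le\int_{E_\pm}\big(|\nabla f_1|+\langle\nabla f_2,\nabla d\rangle\big).
\end{equation}
We sum over both sides and add \eqref{I3} for $f_3$. Since $|\nabla d|=|\nabla\rho|=1$ almost everywhere, \eqref{grad} yields
$$0\le\int_N\rho^{-m-1}\big(\eta\,Q+\Lambda\rho|\eta'|\big)
\le\int_N\rho^{-m-1}\big(-\lambda\eta+\Lambda\rho|\eta'|\big).$$
This is \eqref{two}.

For the second statement, replace $d$ in the definition of the $f_j$ by the Lipschitz function which equals $d$ on $E_+$ and $0$ elsewhere. Use \eqref{side} on $E_+$ only, and add \eqref{I3}. On $E_+$ the integrand is estimated as before. On $E_-$ it equals $b(0)\eta'\rho^{-n}$, because $m=n$.
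\end{proof}

\begin{theorem}\label{main}
Let $N$ be a complete connected non-compact manifold of dimension $n+1\ge4$ with non-negative Ricci curvature. Then every area-minimizing boundary $M$ in $N$ satisfies
$$\limsup_{x\to\infty}\frac{\dist(x,M)}{\dist(x,p)}\ge\sin\theta_n .$$
\end{theorem}

\begin{proof}
Otherwise there are $\theta<\theta_n$ and $R_0\ge1$ such that $d\le\rho\sin\theta$ on $\{\rho>R_0\}$. Let
$$m=\inf\Big\{\mu\in\R:\ \int_{\{\rho>1\}}\rho^{-\mu-1}<\infty\Big\}.$$
Bishop's inequality gives $m\le n$. The volume grows at least linearly by the theorem of Calabi and Yau \cite{Y}, so $m\ge0$. Let $C$ be the constant of Lemma \ref{radial} and $\epsilon=1/(2C)$.

Fix a Lipschitz function $0\le\eta_0\le1$ which vanishes on $[0,2R_0]$ and equals $1$ on $[3R_0,\infty)$. For $R>3R_0$ set
$$\eta(\rho)=\eta_0(\rho)\min\{\rho^\epsilon,\ R^{2\epsilon}\rho^{-\epsilon}\}.$$
By the definition of $m$, the function $\eta\rho^{-m-1}$ is integrable. Cutting $\eta$ off linearly on $[T,2T]$ and letting $T\to\infty$, we see that \eqref{two} holds for $\eta$.

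For $\rho>3R_0$ we have $\rho|\eta'|\le\epsilon\eta$, so this part of the right side of \eqref{two} can be absorbed into the left side. The remaining part does not depend on $R$. Hence
$$\int_{\{3R_0<\rho<R\}}\rho^{-(m-\epsilon)-1}$$
stays bounded as $R\to\infty$. This contradicts the definition of $m$.
\end{proof}

\begin{corollary}\label{half}
If $N$ is as in Theorem \ref{main} and $\delta(N)<\sin\theta_n$, then $N$ contains no area-minimizing boundary.
\end{corollary}

\begin{proof}
Let $M$ be such a boundary. Neither $E_+$ nor $E_-$ has a bounded component, since removing one would lower the perimeter. So both meet every large sphere $\partial B_r(p)$. A path between the two sides crosses $M$, and hence $d\le\diam\partial B_r(p)$ on that sphere. Thus $\ap(M)\le\delta(N)$, which contradicts Theorem \ref{main}.
\end{proof}

Now suppose that $N$ has Euclidean volume growth, that is, $\lim r^{-n-1}\mathrm{Vol}\,B_r(p)>0$. In this case we can estimate the two sides of $M$ separately and at the same scale. We use three known results.

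\begin{itemize}
\item[(a)] Every sequence $r_i\to\infty$ has a subsequence along which $(N,r_i^{-2}g,p)$ converges, together with its volume measure, to a metric cone $(\mathcal C,o)$ with the measure $\mathcal H^{n+1}$ (Cheeger-Colding \cite{CC1,CC2}).
\item[(b)] Along a convergent sequence of $\mathrm{RCD}(0,n+1)$ spaces, minimizing sets subconverge in $L^1_{loc}$ to a minimizing set. Their perimeter measures converge weakly, and their boundaries converge in the sense of Kuratowski (see \cite[Section 2]{MS}).
\item[(c)] For a minimizing set $E$ in $\mathcal C$, the bounded function $r^{-n}\mathrm{Per}(E;B_r(o))$ is non-decreasing, and it is constant only if $E$ is a cone (Fiorani-Mondino-Semola \cite{FMS}).
\end{itemize}

\begin{theorem}\label{diam}
Let $N$ be a complete connected manifold of dimension $n+1\ge4$ with non-negative Ricci curvature and Euclidean volume growth. If
$$\limsup_{r\to\infty}\frac{\diam\partial B_r(p)}r<2\sin\theta_n,$$
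then $N$ contains no area-minimizing boundary.
\end{theorem}

\begin{proof}
Let $M$ be an area-minimizing boundary. By (a) and (b), a sequence of rescalings of $E_+$ converges to a minimizing set in a cone $\mathcal C$, with $o$ in its boundary. By (b) and (c), a further blow-down inside $\mathcal C$ is a cone. A diagonal argument gives $r_i\to\infty$ such that the rescalings of $E_\pm$ converge to non-empty open cones $\mathcal C_\pm$, and those of $M$ converge to their common boundary $M_\infty$. The rescaled signed distance functions then converge locally uniformly.

The function $d_\infty=\dist(\cdot,M_\infty)$ is homogeneous of degree one. We claim that
\begin{equation}\label{both}
\max_{\overline{\mathcal C_\pm}\cap\partial B_1(o)}d_\infty\ge\sin\theta_n .
\end{equation}
Suppose, say, that the maximum for $\mathcal C_+$ is less than $t_0=\sin\theta$ with $\theta<\theta_n$. For every $T>1$ and all large $i$ we then have $d\le t_0\rho$ on $E_+\cap\{r_i<\rho<Tr_i\}$. Let $\eta\ge0$ be Lipschitz and supported in $(1,T)$. We apply \eqref{one} to $\eta(\rho/r_i)$ and let $i\to\infty$. Integration in polar coordinates gives
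$$\mathcal H^{n+1}\big(\mathcal C_+\cap B_1(o)\big)\int_1^T\eta(r)\frac{dr}r
\le C\,\mathcal H^{n+1}\big(B_1(o)\big)\int_1^T|\eta'(r)|\,dr .$$
This fails for large $T$ if $\eta$ is smooth, equals $1$ on $[2,T/2]$ and has total variation $2$. So \eqref{both} holds.

Let $x_\pm$ attain the maxima in \eqref{both}. Every path between them crosses $M_\infty$, so their distance is at least $2\sin\theta_n$. Both lie on rays from $o$, and are therefore limits of points of the rescaled spheres $\partial B_{r_i}(p)$. It follows that $\delta(N)\ge2\sin\theta_n$.
\end{proof}

\begin{remark}
The manifolds of Theorem \ref{examples} have Euclidean volume growth and quadratic curvature decay. Letting $\theta$ decrease to $\theta_n$ shows that the constants in Theorem \ref{main} and Theorem \ref{diam} are the best possible for every $n\ge3$. In Theorem \ref{main} it is essential that $M$ be a boundary: a slice $\R^n\times\{x\}$ of $\R^n\times\mathbb S^1$ is calibrated and has aperture zero.
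\end{remark}

\end{document}
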